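\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\qb}{\overline{q}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

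\title[Zagier's conjecture for abelian base changes]{A direct proof of the weak
Zagier conjecture for abelian base changes of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 11G55, 19F27}

\begin{document}

\begin{abstract}
Brunault expressed the derivatives at $0$ of the Dirichlet twists of the
$L$-function of an elliptic curve over $\QQ$ through elliptic dilogarithms of the
conjugates of one divisor. We obtain his theorem by unfolding a single integral of
Siegel units, without appealing to Beilinson's theorem on modular curves.
\end{abstract}

\maketitle

\section*{Introduction}

Zagier's conjectures \cite{Z91} describe zeta values by means of polylogarithms.
Their elliptic counterpart, formulated by Wildeshaus \cite{W}, predicts that the
value at $2$ of the $L$-function of an elliptic curve over a number field is a
determinant of elliptic dilogarithms. Goncharov and Levin \cite{GL} established
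the weak form of this prediction over $\QQ$, building on Bloch \cite{Bl} and
Beilinson \cite{Be}. Brunault \cite{Br13} extended it to base changes to abelian
fields. The purpose of this note is to give a simpler proof of Brunault's theorem.

Throughout, $E$ is an elliptic curve over $\QQ$, and $F\subset\Qb\subset\CC$ is an
abelian number field with degree $d$, Galois group $G$ and character group
$\widehat G$. We identify $E(\CC)$ with $\CC/(\ZZ+\tau\ZZ)$, $\Im(\tau)>0$, in such
a way that the two complex conjugations agree. The elliptic dilogarithm $D_E$ and
its companion $J_E$ are real functions on $E(\CC)$, recalled in \S\ref{s:reg}; we
extend them linearly to divisors. Put $G_F=\Gal(\Qb/F)$.

\begin{thm}[Brunault]\label{t:main}
There are a divisor $\ell\in\ZZ[E(\Qb)]^{G_F}$ and a number $C\in\QQ^\times$ such
that, for all $\chi\in\widehat G$,
\begin{equation}\label{e:main}
C\cdot L'(E\otimes\chi,0)=
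\begin{cases}
\frac1\pi\sum_{\sigma\in G}\chi(\sigma)D_E(\ell^\sigma)&\text{if }\chi(-1)=1,\\[2pt]
\frac1{\pi\Im(\tau)}\sum_{\sigma\in G}\chi(\sigma)J_E(\ell^\sigma)&\text{if }\chi(-1)=-1.
\end{cases}
\end{equation}
\end{thm}

Multiplying these identities gives the determinant formula. Let
$\sigma_1,\sigma_2,\ldots$ represent $G$ modulo complex conjugation, so that there
are $d$ of them if $F$ is real and $d/2$ otherwise.

\begin{cor*}
Put $\ell_i=\ell^{\sigma_i^{-1}}$. Then
\[
L(E/F,2)\sim_{\QQ^\times}
\begin{cases}
\pi^d\det\bigl(D_E(\ell_i^{\sigma_j})\bigr)&\text{if $F$ is real},\\[2pt]
\pi^d\,\Im(\tau)^{-d/2}\det\bigl(D_E(\ell_i^{\sigma_j})\bigr)
\det\bigl(J_E(\ell_i^{\sigma_j})\bigr)&\text{otherwise}.
\end{cases}
\]
\end{cor*}

\begin{remarks*}
(1) Nothing is assumed about the reduction of $E$ or the ramification of $F$, and
$E$ may have complex multiplication. No Euler factor is removed from the
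$L$-functions.

(2) As in \cite{Br13}, the divisor $\ell$ can be chosen to come from an integral
element of $K_2(E_F)\otimes\QQ$; see the proof of Theorem \ref{t:K2}.
\end{remarks*}

In \cite{Br13}, Theorem \ref{t:main} is deduced from the following weak form of
Beilinson's conjecture, whose notation is explained in \S\ref{s:proofs}. Here it
comes afterwards, as a by-product.

\begin{thm}[Brunault]\label{t:K2}
For some subspace $\mathcal P$ of $H^2_{\mathcal M/\ZZ}(E_F,\QQ(2))$, the image
$\reg(\mathcal P)$ is a $\QQ$-structure of $H^1(E_F(\CC),\RR)^-$, with determinant
$L^{(d)}(E/F,0)$ modulo $\QQ^\times$ relative to $H^1(E_F(\CC),\QQ)^-$.
\end{thm}

Brunault's proof has two layers. The first is Beilinson's theorem for adelic
modular curves, in the form due to Schappacher and Scholl \cite{SS}. It requires an
automorphic Rankin--Selberg computation, together with the non-vanishing and the
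algebraicity of auxiliary twisted $L$-values at $s=1$. The second layer extracts
$E_F$ from $X_1(N)_F$ by comparing idempotents in a Hecke algebra. The later
generalization to modular abelian varieties \cite{Br18} also rests on Beilinson's
theorem.

We use neither layer. We first choose a period of $E$ which is neither real nor
purely imaginary, and let it dictate the level $M$ (Lemma \ref{l:period}). We then
write down two combinations $u$ and $v_\chi$ of Siegel units of level $M$. The
regulator of $\{u,v_\chi\}$ is, up to an elementary factor, the twisted $L$-value
at $2$ times the real or imaginary part of \emph{that period}. So no question of
non-vanishing or algebraicity of central values arises. The divisor $\ell$ comes
from an explicit weighted sum of these symbols. Apart from modularity, the proof of
Theorem \ref{t:main} quotes only classical tools, stated where they are used:
newform theory, the Galois action on modular forms and Siegel units, Kronecker's
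limit formula, the transfer on $K_2$ of fields, and the Fourier series of $D_E$
and $J_E$.

Unfolding the regulator of two modular units is Beilinson's idea
\cite[\S5]{Be}. Explicit versions were given by Kato \cite{K} and, with the
Eisenstein series used below, by Brunault \cite[Ch.~3]{Br05}. Kato also attaches
elements to modular symbols rather than to auxiliary characters
\cite[\S\S2, 5]{K}. Our contribution is the choice of $M$, $u$ and $v_\chi$, which
treats all characters and all bad primes at once.

In \S\ref{s:L} we record how the functional equation behaves under $\Aut(\CC)$,
and \S\ref{s:reg} reviews the regulator. The units are defined in
\S\ref{s:units}, and their regulator is computed in \S\ref{s:RS}. The results
above are proved in \S\ref{s:proofs}, which is followed by a few comments.

\section{The twisted $L$-functions of $E$}\label{s:L}

Let $f=\sum a_ne^{2\pi inz}\in S_2(\Gamma_0(N))$ be the newform of $E$. We regard
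$\chi\in\widehat G$ as a Dirichlet character by $\chi(t)=\chi(\sigma_t)$, where
$\sigma_t$ raises roots of unity to the power $t$. Let $f_\chi$ be the newform with
Hecke eigenvalues $a_p\chi(p)$ for almost all $p$, and let $N_\chi$ be its level.
Its character is $\chi^2$, and $L(E\otimes\chi,s)=L(f_\chi,s)$ by definition.

Put $S=\mat0{-1}10$. By newform theory \cite[\S4.6]{M}, there are constants
$\varepsilon_\chi$ with $\varepsilon_\chi\varepsilon_{\chib}=1$ and
\begin{equation}\label{e:fricke}
(f_\chi|S)(z)=z^{-2}f_\chi(-1/z)=\varepsilon_\chi N_\chi^{-1}f_{\chib}(z/N_\chi).
\end{equation}
The Mellin transform shows that $L(f_\chi,0)=0$ and, after the substitution
$y\mapsto1/y$, that
\begin{equation}\label{e:fe}
L'(E\otimes\chi,0)=\int_0^\infty f_\chi(iy)\frac{dy}y
=-\frac{\varepsilon_\chi N_\chi}{4\pi^2}L(f_{\chib},2)\neq0.
\end{equation}

Fix an integer $m\ge3$, divisible by all the $N_\chi$ (in particular by $N$), with
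$F\subset\QQ(e^{2\pi i/m})$. Let $M$ be a positive multiple of $m$, to be chosen in
\S\ref{s:units}. Put $\zeta=e^{2\pi i/M}$ and $U=(\ZZ/M\ZZ)^\times$. From now on
characters are taken modulo $M$, so they vanish outside $U$. Define
\[
L_M(\chib,s)=\sum_{n\ge1}\frac{a_n\chib(n)}{n^s},\qquad
c_\chi=\frac{\pi^2L'(E\otimes\chi,0)}{L_M(\chib,2)}.
\]
The denominator is an absolutely convergent Euler product, hence nonzero.

\begin{lem}\label{l:c}
If $\rho\in\Aut(\CC)$ and $\rho(\zeta)=\zeta^t$, then
$\rho(c_\chi)=\chi^\rho(t)^{-2}c_{\chi^\rho}$, where $\chi^\rho=\rho\circ\chi$.
\end{lem}

\begin{proof}
Let $\rho$ act on Fourier coefficients. A conjugate of a newform is a newform of
the same level, so $f_\chi^\rho=f_{\chi^\rho}$ and $N_{\chi^\rho}=N_\chi$. By
\eqref{e:fe}, the quotient $c_\chi/\varepsilon_\chi$ is $-N_\chi/4$ times the Euler
factors of $L(f_{\chib},2)$ at the primes dividing $M$. Hence $\rho$ sends it to
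$c_{\chi^\rho}/\varepsilon_{\chi^\rho}$.

For any modular form $g$ on $\Gamma(M)$ we have $(g|S)^\rho=g^\rho|S'$, where
$S'\in\SL_2(\ZZ)$ is congruent to $\mat0{-t}{1/t}0=\mat t00{1/t}S$ modulo $M$
(\cite[Thm~8]{Sh}; see also \cite[Thm~1]{BN}). Thus
$(f_\chi|S)^\rho=\chi^\rho(t)^{-2}f_{\chi^\rho}|S$. The first coefficient of
\eqref{e:fricke} now gives
$\rho(\varepsilon_\chi)=\chi^\rho(t)^{-2}\varepsilon_{\chi^\rho}$.
\end{proof}

\section{The regulator and the elliptic dilogarithm}\label{s:reg}

The material of this section is classical \cite{Bl,Be}. Let $\omega$ be a
holomorphic $1$-form on a compact connected Riemann surface $X$. For
$g,h\in\CC(X)^\times$, put $\eta(g,h)=\log|g|\,d\arg h-\log|h|\,d\arg g$ and
\begin{equation}\label{e:r}
r_\omega\{g,h\}=\int_X\eta(g,h)\wedge\omega
=2i\int_X\log|g|\;\db\log|h|\wedge\omega.
\end{equation}
The second equality follows from $d\arg h\wedge\omega=i\,d\log|h|\wedge\omega$ and
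Stokes' formula. We have $\eta(g,1-g)=d(D\circ g)$, where $D$ is the Bloch--Wigner
function, so \eqref{e:r} defines a homomorphism $r_\omega:K_2(\CC(X))\to\CC$.

Let $\Lambda=\ZZ+\tau\ZZ$, let $w$ be the coordinate on $E(\CC)=\CC/\Lambda$, and
write $r=r_{dw}$. With $x=e^{2\pi iw}$, $Q=e^{2\pi i\tau}$ and
$J(x)=\log|x|\log|1-x|$, one defines
\begin{align*}
D_E(w)&=\sum_{n\in\ZZ}D(xQ^n),\\
J_E(w)&=\sum_{n\ge0}J(xQ^n)-\sum_{n\ge1}J(x^{-1}Q^n)
+\tfrac13\log^2|Q|\;B_3\Bigl(\frac{\log|x|}{\log|Q|}\Bigr),
\end{align*}
where the $B_n$ are the Bernoulli polynomials. We need only the Fourier expansion
of these functions (\cite[Thm~10.2.1]{Bl}, \cite[\S2]{Z90}):
\begin{equation}\label{e:fourier}
D_E+iJ_E=\frac{\Im(\tau)^2}{\pi}\sum_{0\ne\lambda\in\Lambda}
\frac{e_\lambda}{\lambda\overline\lambda^2},\qquad
e_\lambda(w)=\exp\frac{\pi(w\overline\lambda-\overline w\lambda)}{\Im(\tau)}.
\end{equation}
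Since $\overline\Lambda=\Lambda$, it implies
\begin{equation}\label{e:parity}
D_E(\overline w)=D_E(w),\qquad J_E(\overline w)=-J_E(w).
\end{equation}

\begin{lem}\label{l:bloch}
Let $g,h\in\CC(E)^\times$ have divisors $\sum m_i[P_i]$ and $\sum n_j[Q_j]$, and
put $\beta(g,h)=\sum m_in_j[P_i-Q_j]$. Then
$r\{g,h\}=(D_E+iJ_E)(\beta(g,h))$.
\end{lem}

\begin{proof}
The Laplacian of $\log|g|$ is $2\pi\sum m_i\delta_{P_i}$, and similarly for $h$.
So for $\lambda\ne0$, the coefficient of $e_{-\lambda}$ in $\log|g|$ and that of
$e_\lambda$ in $\partial_{\overline w}\log|h|$ are respectively
\[
-\frac{\Im(\tau)}{2\pi|\lambda|^2}\sum m_ie_\lambda(P_i)
\qquad\text{and}\qquad
\frac1{2\overline\lambda}\sum n_je_\lambda(-Q_j).
\]
The second function has mean zero. Parseval's formula applies, because the two
functions lie in $L^3$ and $L^{3/2}$ and the resulting series converges
absolutely. As $\int d\overline w\wedge dw=2i\Im(\tau)$, it turns \eqref{e:r} into
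the value of \eqref{e:fourier} at $\beta(g,h)$.
\end{proof}

A finite separable field extension $L'/L$ has a transfer map $K_2(L')\to K_2(L)$,
compatible with isomorphisms of extensions. If $L''$ contains a normal closure of
$L'/L$, then the transfer of $\xi$ has image $\sum_\iota\iota(\xi)$ in $K_2(L'')$,
where $\iota$ runs over the $L$-embeddings of $L'$ in $L''$ \cite[\S7.3]{GS}.

\begin{lem}\label{l:transfer}
Let $X$ be a smooth projective geometrically connected curve over $K\subset\CC$.
Let $\varphi:X\to E_K$ be a finite morphism, with transfer
$\varphi_*:K_2(K(X))\to K_2(K(E))$. Then $r\circ\varphi_*=r_{\varphi^*dw}$.
\end{lem}

\begin{proof}
Let $Y\to E(\CC)$ be the Galois closure of $X(\CC)\to E(\CC)$, of degree $n$. There
are $\deg\varphi$ maps $p:Y\to X(\CC)$ over $E(\CC)$, each of degree
$n/\deg\varphi$, and the pull-back of $\varphi_*\xi$ to $Y$ is $\sum_pp^*\xi$.
Taking regulators on $Y$ against the pull-back of $dw$ gives
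$n\,r(\varphi_*\xi)=n\,r_{\varphi^*dw}(\xi)$.
\end{proof}

\section{Modular units attached to a period}\label{s:units}

Let $\varphi_0:X_0(N)\to E$ be a modular parametrization over $\QQ$. Since $dw$ is
defined over $\RR$, we have $\varphi_0^*dw=2\pi i\kappa f(z)\,dz$ with
$\kappa\in\RR^\times$. For $x\in\QQ$, the Mellin transform shows that
$\sum a_ne^{2\pi inx}n^{-s}$ extends to an entire function and that
\begin{equation}\label{e:Phi}
\Phi(x):=\int_{i\infty}^x\varphi_0^*dw
=\kappa\sum_{n\ge1}\frac{a_ne^{2\pi inx}}{n^s}\bigg|_{s=1}.
\end{equation}
In particular $\Phi(-x)=\overline{\Phi(x)}$.

\begin{lem}\label{l:period}
There are a positive multiple $M$ of $m$ and an integer $k\equiv1\pmod m$, prime
to $M$, such that
\[
\Omega:=\Phi(k/M)-\Phi(1/M)=n_0\,(1+i\Im(\tau))
\]
for some nonzero integer $n_0$.
\end{lem}

\begin{proof}
The period $P(\gamma)=\int_{z_0}^{\gamma z_0}\varphi_0^*dw$ does not depend on the
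point or cusp $z_0$, and defines a homomorphism $P:\Gamma_1(m)\to\Lambda$. Its
image has rank $2$. Otherwise, for some $c\in\CC^\times$, the function
$\Re(c\int_{i\infty}^z\varphi_0^*dw)$ would descend to a nonconstant harmonic
function on the compact surface $X_1(m)(\CC)$.

As $2i\Im(\tau)=\tau-\overline\tau\in\Lambda$, there is thus a matrix
$\gamma=\mat k*M*\in\Gamma_1(m)$ with $P(\gamma)=n_0(1+i\Im(\tau))$ and $n_0\ne0$.
It does not fix $i\infty$, so $M\neq0$. Replacing it by its inverse if necessary,
we get $M>0$. Now $\Phi(k/M)=P(\gamma)$, whereas $\Phi(1/M)=P\mat10M1=0$ because
this last matrix fixes the cusp $0$.
\end{proof}

Fix such $M$ and $k$, and note that $\chi(k)=1$ for all $\chi\in\widehat G$. Put
$K=\QQ(\zeta)$ and $q=e^{2\pi iz/M}$. The modular functions for $\Gamma(M)$ with
$q$-expansion in $K((q))$ form the function field of the geometrically connected
curve $X=X(M)$ over $K$. On this field, $\SL_2(\ZZ)$ acts by composition and
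$\sigma_t$ $(t\in U)$ acts through the coefficients of $q$-expansions
\cite[Ch.~6]{L}. Let $\langle t\rangle$ be the automorphism of $X$ induced by the
matrices congruent to $\mat{1/t}00t$ modulo $M$.

Since $N$ divides $M$, the map $\varphi(z)=\varphi_0(z/M)$ is invariant under the
matrices of $\SL_2(\ZZ)$ which are diagonal modulo $M$. It pulls $\QQ(E)$ back to
functions with rational $q$-expansions. It is therefore a morphism
$\varphi:X\to E_K$, and
\begin{equation}\label{e:phi}
\varphi_*\langle t\rangle^*=\varphi_*,\qquad
\varphi_*\sigma_t=\sigma_t\varphi_*,\qquad
\omega:=\varphi^*dw=\kappa\sum_{n\ge1}a_nq^n\frac{dq}q.
\end{equation}

For $(a,b)\ne(0,0)$ in $(\ZZ/M\ZZ)^2$, with $0\le a<M$, the Siegel unit is
\begin{equation}\label{e:siegel}
g_{a,b}=e^{\pi iB_2(a/M)z}\prod_{\substack{n\ge0\\n\equiv a\ (M)}}(1-\zeta^bq^n)
\prod_{\substack{n\ge1\\n\equiv-a\ (M)}}(1-\zeta^{-b}q^n).
\end{equation}
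Its $12M$-th power lies in $K(X)^\times$. In $K(X)^\times\otimes\QQ$, we have
$\sigma_tg_{a,b}=g_{a,tb}$ and $\langle t\rangle^*g_{a,b}=g_{a/t,tb}$
(\cite[Ch.~2]{KL}, \cite[\S1]{K}).

We write $K(X)^\times\otimes\CC$ additively. Symbols, $\log|\cdot|$, regulators,
$\varphi_*$, $\langle t\rangle^*$ and $\sigma_t$ are all extended $\CC$-linearly. By
contrast, $\Aut(\CC)$ will act on tensor products \emph{through the factor $\CC$
only}.

\begin{definition}
Put $\Ga_\chi(b)=\sum_{x\in U}\chib(x)\zeta^{bx}$. In $K(X)^\times\otimes\CC$, let
\[
u=\sum_{a,b}(\zeta^{a/k}-\zeta^a)\,g_{a,b},\qquad
v_\chi=\sum_{a,b}(\zeta^a-1)\,\Ga_\chi(b)\,g_{a,b}.
\]
Here $a,b$ run over $\ZZ/M\ZZ$, and $a/k$ is computed in this ring. The terms with
$a=0$ have coefficient zero and are omitted.
\end{definition}

\begin{lem}\label{l:units}
Let $t\in U$, and let $\rho\in\Aut(\CC)$ satisfy $\rho(\zeta)=\zeta^t$. Then
\begin{enumerate}
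\item[(i)] $\sigma_tu=u$ and $\sigma_tv_\chi=\chib(t)v_\chi$;
\item[(ii)] $\langle t\rangle^*v_\chi
=\chib(t)\sum_{a,b}(\zeta^{ta}-1)\Ga_\chi(b)g_{a,b}$;
\item[(iii)] $\rho(u)=\langle t\rangle^*u$ and
$\rho(v_\chi)=\chi^\rho(t)^2\langle t\rangle^*v_{\chi^\rho}$.
\end{enumerate}
\end{lem}

\begin{proof}
Reindexing the sums and using $\Ga_\chi(tb)=\chi(t)\Ga_\chi(b)$ gives (i), (ii) and
the first half of (iii). For the second half, compare (ii) with
$\rho(v_\chi)=\sum_{a,b}(\zeta^{ta}-1)\Ga_{\chi^\rho}(tb)g_{a,b}$.
\end{proof}

\section{A Rankin--Selberg integral}\label{s:RS}

\begin{pro}\label{p:RS}
For every $\chi\in\widehat G$,
\[
r_\omega\{u,v_\chi\}
=-\frac{M^4}{4\pi}\bigl(\Omega+\chi(-1)\overline\Omega\bigr)L_M(\chib,2).
\]
\end{pro}

\begin{proof}
Write $z=x+iy$ and $\Theta=\db\log|v_\chi|\wedge\omega$. Kronecker's second limit
formula \cite[Ch.~20]{L} states that
\[
\log|g_{a,b}(z)|=-\frac1{2\pi}\sum_{(\mu,\nu)\in\ZZ^2\setminus\{0\}}
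\frac{\zeta^{a\nu-b\mu}\,y^s}{|\mu z+\nu|^{2s}}\bigg|_{s=1}.
\]
As its Fourier expansion shows, this series continues holomorphically to
$\Re(s)>\frac12$, with polynomial growth at the cusps, locally uniformly in $s$.
For $h\in\{1,k\}$, put
\[
\Eis_h=\sum_{(\mu,\nu)\equiv(0,1/h)\ (M)}\frac{y^s}{|\mu z+\nu|^{2s}}.
\]
Summing over $a$ and $b$, and changing the sign of $(\mu,\nu)$, we find that
$\log|u|$ is the value of $-\frac{M^2}{2\pi}(\Eis_k-\Eis_1)$ at $s=1$. Hence
\begin{equation}\label{e:start}
r_\omega\{u,v_\chi\}
=-\frac{iM^2}{\pi}\int_{X(\CC)}(\Eis_k-\Eis_1)\,\Theta\;\bigg|_{s=1}.
\end{equation}
The integral is holomorphic for $\Re(s)>\frac12$, since $\Theta$ decays
exponentially at the cusps. We evaluate it for large $\Re(s)$, where all the sums
and integrals below converge absolutely.

A pair $(\mu,\nu)$ occurring in $\Eis_h$ has a greatest common divisor $j$ prime to
$M$. Then $(\mu,\nu)/j$ is the bottom row of a matrix $\gamma\in\SL_2(\ZZ)$
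congruent to $\mat{jh}00{1/jh}$ modulo $M$, which is unique up to left
multiplication by powers of $\mat1M01$. The corresponding term of $\Eis_h$ is
$j^{-2s}\Im(\gamma z)^s$. For fixed $j$, these matrices form a coset of
$\Gamma(M)$ and induce $\langle jh\rangle^{-1}$ on $X$. As $-1\notin\Gamma(M)$,
unfolding gives
\begin{equation}\label{e:unfold}
\int_{X(\CC)}\Eis_h\,\Theta=\sum_{\substack{j\ge1\\(j,M)=1}}j^{-2s}
\int_{\mathcal S}y^s\,\langle jh\rangle^*\Theta,
\qquad\mathcal S=\{0\le x<M,\ y>0\}.
\end{equation}

Put $A(n)=(\zeta^n-1)+\chi(-1)(\zeta^{-n}-1)$. Take the logarithmic derivative of
\eqref{e:siegel}, and use Lemma \ref{l:units}(ii) together with
$\sum_b\Ga_\chi(b)\zeta^{\mp bn'}=M\chib(\pm n')$. For $t\in U$, this gives
\[
\langle t\rangle^*\db\log|v_\chi|=\Bigl(\text{constant}
-\frac M2\sum_{n,n'\ge1}nA(tn)\chib(tn')\,\qb^{\,nn'}\Bigr)\frac{d\qb}{\qb}.
\]
We have $\langle t\rangle^*\omega=\omega$ and
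$\frac{d\qb}{\qb}\wedge\frac{dq}q=\frac{8\pi^2i}{M^2}\,dx\wedge dy$. Integrating in
$x$ and then in $y$, we obtain
\[
\int_{\mathcal S}y^s\,\langle t\rangle^*\Theta
=\kappa I(s)\sum_{n,n'\ge1}\frac{a_{nn'}A(tn)\chib(tn')}{n^s\,(n')^{s+1}},
\qquad I(s)=-4\pi^2i\,\Gamma(s+1)\Bigl(\frac M{4\pi}\Bigr)^{s+1}.
\]
Insert this in \eqref{e:unfold}, recall that $\chi(h)=1$, and rename $(jn,jn')$ as
$(n,n')$:
\[
\int_{X(\CC)}\Eis_h\,\Theta=\kappa I(s)\sum_{n,n'\ge1}
\frac{A(hn)\chib(n')}{n^s\,(n')^{s+1}}\sum_{j\mid(n,n')}j\,a_{nn'/j^2}.
\]
Only those $n'$ prime to $M$ contribute. The condition $(j,M)=1$ is therefore
automatic, and the inner sum is $a_na_{n'}$ by the Hecke relations. Consequently
\[
\int_{X(\CC)}(\Eis_k-\Eis_1)\,\Theta
=I(s)\,L_M(\chib,s+1)\cdot\kappa\sum_{n\ge1}\frac{a_n\,(A(kn)-A(n))}{n^s}.
\]
Now $A(kn)-A(n)=(\zeta^{kn}-\zeta^n)+\chi(-1)(\zeta^{-kn}-\zeta^{-n})$. By
\eqref{e:Phi}, the last factor is thus $\Omega+\chi(-1)\overline\Omega$ at $s=1$.
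Since $I(1)=-iM^2/4$, the result follows from \eqref{e:start}.
\end{proof}

\section{Proofs of the theorems and the corollary}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V\subset K_2(K(E))\otimes\QQ$ be the $\QQ$-span of the elements
$\varphi_*\{g_{a,b},g_{a',b'}\}$, and put
\begin{equation}\label{e:xi}
\xi=\sum_{\chi\in\widehat G}c_\chi\,\varphi_*\{u,v_\chi\}\in V\otimes\CC.
\end{equation}
By Lemma \ref{l:c}, Lemma \ref{l:units}(iii) and \eqref{e:phi}, each
$\rho\in\Aut(\CC)$ sends the term of index $\chi$ to the term of index $\chi^\rho$.
The fixed field of $\Aut(\CC)$ is $\QQ$, so $\xi\in V$.

By Lemma \ref{l:units}(i), $\sigma_t$ multiplies the term of index $\chi$ by
$\chib(t)$. Thus $\xi$ is fixed by $\Gal(K/F)$. It therefore comes from
$K_2(F(E))\otimes\QQ$, namely from its transfer divided by $[K:F]$. Choose an
integer $n_1\ge1$ such that $n_1\xi=\sum_i\{g_i,h_i\}$ with
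$g_i,h_i\in F(E)^\times$, and put
\[
\ell=\sum_i\beta(g_i,h_i)\in\ZZ[E(\Qb)]^{G_F}.
\]
Lemma \ref{l:bloch} gives $(D_E+iJ_E)(\ell^\sigma)=n_1r(\sigma\xi)$ for all
$\sigma\in G$. By orthogonality of characters, Lemma \ref{l:transfer} and
Proposition \ref{p:RS},
\begin{align*}
\sum_{\sigma\in G}\chi(\sigma)(D_E+iJ_E)(\ell^\sigma)
&=n_1d\,c_\chi\,r_\omega\{u,v_\chi\}\\
&=-\frac{\pi n_1dM^4}4\bigl(\Omega+\chi(-1)\overline\Omega\bigr)L'(E\otimes\chi,0).
\end{align*}
If $\chi$ is even, the terms in $J_E$ cancel by \eqref{e:parity}, and
$\Omega+\overline\Omega=2n_0$. If $\chi$ is odd, the terms in $D_E$ cancel, and
$\Omega-\overline\Omega=2in_0\Im(\tau)$. In both cases we get \eqref{e:main} with
$C=-n_0n_1dM^4/2$.
\end{proof}

For the two remaining statements we use the standard factorization
$L(E/F,s)=\prod_\chi L(E\otimes\chi,s)$. Together with \eqref{e:fe} and
$\prod_\chi\varepsilon_\chi=\pm1$, it gives
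\begin{equation}\label{e:prod}
\frac{L^{(d)}(E/F,0)}{d!}=\prod_{\chi}L'(E\otimes\chi,0)
\sim_{\QQ^\times}\pi^{-2d}L(E/F,2).
\end{equation}

Let us explain the notation of Theorem \ref{t:K2}. For a smooth projective curve
$Y$ over a number field, $K_2(Y)\otimes\QQ$ is the common kernel of the tame
symbols $\partial_P$ on the rational $K_2$ of its function field. The integral
subspace $H^2_{\mathcal M/\ZZ}(Y,\QQ(2))$ consists of the classes coming from a
proper regular model. The surface $E_F(\CC)$ is a disjoint union of copies of
$E(\CC)$ indexed by $G$, and the superscript $-$ denotes the classes anti-invariant
under its complex conjugation. The component of $\reg(\gamma)$ at $\sigma$ is the
real class whose pairing with $dw$ is $r(\sigma\gamma)/2\pi$.

\begin{proof}[Proof of Theorem \ref{t:K2}]
We first correct $\xi$ by Bloch's trick. Write $\xi=\varphi_*\xi_0$, where $\xi_0$
is a rational combination of symbols of Siegel units. The cusps of $X$ are
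$K$-rational. By the Manin--Drinfeld theorem, for each cusp $P\neq\infty$ there is
$h_P\in K(X)^\times\otimes\QQ$ with divisor $[P]-[\infty]$. Normalize the tame
symbols by $\partial_P\{h,c\}=c^{\ord_Ph}$ for constant $c$, and put
\[
\xi_1=\xi_0-\sum_{P\ne\infty}\{h_P,\partial_P\xi_0\}.
\]
Its tame symbols are trivial away from $\infty$, hence also at $\infty$ by Weil
reciprocity. Every element of $K_2(X)\otimes\QQ$ which is a rational combination of
symbols of modular units is integral \cite[1.1.2(iii)]{SS}, and transfers preserve
integrality \cite[Thm~1.1.6]{Sc}. So the transfer of $\varphi_*\xi_1/[K:F]$ to
$F(E)$ is an element $\gamma\in H^2_{\mathcal M/\ZZ}(E_F,\QQ(2))$. Symbols with a
constant second entry have regulator zero by \eqref{e:r}, whence
$r(\sigma\gamma)=r(\sigma\xi)$ for all $\sigma\in G$. In particular, $\gamma$ may
replace $\xi$ in the construction of $\ell$.

Pairing with $dw$ identifies $H^1(E_F(\CC),\RR)^-$ with the space of functions
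$\psi:G\to\CC$ such that $\psi(\overline\sigma)=\overline{\psi(\sigma)}$. The
rational classes correspond to the functions with values in
$\QQ\Lambda=\QQ+\QQ\,i\Im(\tau)$. As $\Re\psi$ is even and $\Im\psi$ is odd, the map
\[
\psi\longmapsto\sum_{\sigma\in G}
\Bigl(\Re\psi(\sigma)+\frac{\Im\psi(\sigma)}{\Im(\tau)}\Bigr)[\sigma]
\]
is an isomorphism onto $\RR[G]$ taking the rational classes onto $\QQ[G]$. By
\eqref{e:main}, it sends $\reg(\gamma)$ to a nonzero rational multiple of the
element $\theta$ defined by $\chi(\theta)=L'(E\otimes\chi,0)$ for all $\chi$. So
for $\mathcal P=\QQ[G]\gamma$, it sends $\reg(\mathcal P)$ onto $\QQ[G]\theta$.
Multiplication by $\theta$ has determinant $\prod_\chi\chi(\theta)\neq0$, and
\eqref{e:prod} completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
This is the group determinant argument of \cite{Br13}. For $\psi:G\to\CC$, the
matrix $(\psi(\sigma^{-1}\sigma'))_{\sigma,\sigma'\in G}$ has the characters $\chi$
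as eigenvectors, with eigenvalues $\sum_\sigma\chi(\sigma)\psi(\sigma)$. If $F$ is
real, take $\psi(\sigma)=D_E(\ell^\sigma)$ and apply \eqref{e:main} and
\eqref{e:prod}.

If $F$ is complex and $\psi$ is even or odd, this matrix acts on the functions of
the same parity through $(2\psi(\sigma_i^{-1}\sigma_j))_{i,j}$. The determinant of
the latter is thus the product of the eigenvalues for the $d/2$ characters of that
parity. Take $\psi(\sigma)=D_E(\ell^\sigma)$ and $\psi(\sigma)=J_E(\ell^\sigma)$ in
turn, multiply the two determinants, and conclude as before.
\end{proof}

\section*{Concluding remarks}

Two features of the units keep the computation short. The difference
$\Eis_k-\Eis_1$ has no pole at $s=1$, and subtracting $\Eis_1$ does not disturb the
period, because $\Phi(1/M)=0$. Also, characters are taken modulo $M$ even when they
are imprimitive, so the Hecke relations are needed only at good primes. The Euler
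factors lost in this way are nonzero at $s=2$, and $c_\chi$ restores them.

The element \eqref{e:xi} is explicit once a matrix as in Lemma \ref{l:period} is
known. To write down $\ell$ one must still compute a transfer, and we obtain no
bound on its support. The argument does not address the strong form of Zagier's
conjecture, which concerns all divisors satisfying the conditions of \cite{GL}.

\end{document}
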